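\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,mathrsfs,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{intthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fraisse}{Fra\"\i ss\'e}
\newcommand{\C}{\mathscr C}
\newcommand{\N}{\mathcal N}
\newcommand{\s}[1]{\mathbf{#1}}
\newcommand{\Bo}{\mathcal B}
\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\Pii}{\boldsymbol\Pi}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\eps}{\varepsilon}

\title{The Borel hierarchy of \Fraisse\ limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

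\begin{document}

\begin{abstract}
Kubi\'s, Pech and Pech proposed a hierarchy of \Fraisse\ limits modelled on the Borel hierarchy. We construct such a hierarchy through all countable ordinals and prove a dichotomy for its existence. Let $\C$ be a \Fraisse\ class in a finite relational signature that has a natural disjoint sum. If $\C$ has disjoint $n$-amalgamation for all $n$, then for every $\xi$ the zero-dimensional compact structures over $\C$ whose relations are Boolean combinations of $\Sig^0_\xi$ sets have a unique \Fraisse\ limit. Otherwise they have no limit for any $\xi\ge2$. For graphs we also obtain universal homogeneous ultrametric structures on the Baire space in all higher Borel classes and all projective classes. For free amalgamation classes the same dichotomy governs the mere existence of universal Borel structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

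A graph on a topological space can be complicated in two ways. It may have many finite subgraphs, and its edge relation may lie high in the Borel hierarchy. \Fraisse\ theory describes objects that are as complicated as possible in the first sense and are at the same time highly symmetric. It is natural to look for symmetric objects that are extremal in both senses.

Kubi\'s, Pech and Pech~\cite{KPP} constructed universal homogeneous Polish ultrametric structures as inverse limits of countable ones. The relations of these structures are closed, a typical example being a closed graph on the Baire space. They regard the classical theory, the projective theory of Irwin and Solecki~\cite{IS}, and their own as the first three steps of a Borel-like hierarchy. They name colimits of profinite structures as the next candidate, and they call the intended subject \emph{descriptive \Fraisse\ theory}. This raises two questions. Does such a hierarchy continue through the countable ordinals? If so, for which classes of finite structures?

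No definition of the higher steps is fixed in~\cite{KPP}. We work with colimits of structures on profinite spaces and measure the level by the Borel rank of the relations. The answer is then a dichotomy. Call a \Fraisse\ class \emph{random} if structures prescribed compatibly on the proper subsets of a finite set always extend to the whole set. This is disjoint $n$-amalgamation for all $n$. Our main result, Theorem~\ref{main}, concerns classes with a natural disjoint sum, among them all free amalgamation classes, partial orders and linear orders. It says that a random class has a unique limit at every countable level, whereas any other class has no limit from the second level on.

We also treat the ultrametric setting of~\cite{KPP}. For graphs the outcome is as follows.

\begin{intthm}
Let $\Gamma$ be one of the classes $\Sig^0_\xi$, $\Pii^0_\xi$ with $2\le\xi<\omega_1$, or one of $\Sig^1_n$, $\Pii^1_n$. There is a graph on $\omega^\omega$, with edge relation in $\Gamma$, that contains an isometric copy of every $\Gamma$ graph on a Polish ultrametric space with distances of the form $2^{-i}$, and in which every isometric isomorphism between compact subgraphs extends to an isometric automorphism.

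In contrast, no Borel triangle-free graph contains Borel copies of all closed triangle-free graphs on Polish spaces.
\end{intthm}

The harder half of the dichotomy is that a limit forces randomness. Homogeneity speaks only about amalgamating two structures, and an abstract \Fraisse\ class offers few Borel structures on which to test it. We proceed in two steps. First, we spread an amalgamation problem over a Cantor set and let Borel sets of very high rank decide which part of the problem is visible. A Borel structure cannot follow these decisions, so it has to solve all parts at once. This solves the problems whose prescribed pieces are the cliques of a graph. Second, Ramsey theory turns those solutions into a large supply of Borel structures indexed by well-founded trees. A structure that accommodates all of them also accommodates an ill-founded tree, and this solves an arbitrary problem.

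Let us describe the closest earlier work besides~\cite{KPP}. Kubi\'s, Kucharski and Turek~\cite{KKT} extend isomorphisms between certain closed subsets of the generic profinite graph. For two particular classes, the absence of limits at high levels follows from known theorems on universality. Borel linear orders embed into lexicographic powers $2^\alpha$ with $\alpha<\omega_1$~\cite{HMS}, and Wang~\cite{Wang} proved that no Borel equivalence relation is an upper bound for the $F_\sigma$ ones. Disjoint $n$-amalgamation is studied by Kruckman~\cite{Kru} in connection with pseudofiniteness. Our repair operation follows the bottom-up construction used there; compare also~\cite{AT}. We use M\'atrai's topologies~\cite{Mat,LZ}, and we apply the Ne\v set\v ril--R\"odl theorem in the manner familiar from canonical functions~\cite{BPT}. The graphs of Section~\ref{sec:trees} are inspired by Mostowski's non-amalgamable generic reals~\cite{Mos}.

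\begin{center}***\end{center}

Throughout, $\Sigma$ is a finite relational signature with arities between $1$ and $k$, and $\C$ is a \Fraisse\ class of finite $\Sigma$-structures. Thus $\C$ is closed under isomorphisms and substructures and has the amalgamation property. We allow the empty structure and assume that it is not the only member of $\C$. A \emph{$\C$-structure} is a $\Sigma$-structure whose finite substructures belong to $\C$. The carrier of $\s A$ is denoted by $A$. We call $\C$ a \emph{free amalgamation class} if it is closed under unions of two members that agree on their intersection.

Standard facts from descriptive set theory are taken from~\cite{Kec}. We write $\N$ for a fixed $G_\delta$ subset of $2^\omega$ homeomorphic to $\omega^\omega$. A \emph{Borel structure} is a structure whose carrier is a Borel subset of a Polish space and whose relations are Borel. Embeddings of topological structures are continuous unless stated otherwise.

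\section{Compact structures and their chains}

In this section we define the levels of the hierarchy and the combinatorial notions that govern it.

\subsection{From finite structures to chains of compact structures}

For $1\le\xi<\omega_1$ let $\Bo_\xi$ be the class of finite Boolean combinations of $\Sig^0_\xi$ sets.

\begin{definition}
The class $\pi_\xi\C$ consists of the $\C$-structures on zero-dimensional compact metrizable spaces whose relations are in $\Bo_\xi$. The class $\sigma\pi_\xi\C$ consists of the unions of chains $\s K_0\le\s K_1\le\cdots$ in $\pi_\xi\C$, with the colimit topology.

A structure $\s U\in\sigma\pi_\xi\C$ is \emph{universal} if every member of $\pi_\xi\C$ embeds into it. It is \emph{homogeneous} if every topological isomorphism between compact substructures extends to a topological automorphism. If both hold, then $\s U$ is a \emph{limit of $\C$ at level $\xi$}.
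\end{definition}

Every compact subset of $\s U$ lies in some $K_n$, so the compact substructures of $\s U$ belong to $\pi_\xi\C$. By the Tietze theorem $U$ has a continuous injection into the Hilbert cube. Hence $\s U$ becomes a Borel structure after passing to a coarser topology. The next fact is the usual back-and-forth argument, cf.~\cite{Kub}.

\begin{observation}\label{ext}
A structure $\s U\in\sigma\pi_\xi\C$ is a limit at level $\xi$ if and only if, for all $\s K\le\s L$ in $\pi_\xi\C$, every embedding $\s K\to\s U$ extends to $\s L$. Any two limits at level $\xi$ are topologically isomorphic.
\end{observation}
\begin{proof}
If $\s U$ is a limit, embed $\s L$ and correct the embedding by an automorphism. Conversely, the extension property with $K=\emptyset$ gives universality. Suppose that $\s U=\bigcup\s K_n$ and $\s U'=\bigcup\s K'_n$ have the extension property, and let $f$ be a topological isomorphism between compact substructures of them. Alternately extend $f$ over $K_n$ and $f^{-1}$ over $K_n'$. The result is an isomorphism $\s U\to\s U'$. It is continuous on each $K_n$, and its inverse is continuous on each $K_n'$, so it is a homeomorphism. This gives homogeneity and uniqueness.
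\end{proof}

A zero-dimensional compact metrizable space embeds into $2^\omega$, so it has a strict linear order that is an open subset of its square. Whenever we order such a space, we use an order of this kind.

\subsection{Systems and sums}

Let $V$ be a finite set, and let $\Delta$ be a family of subsets of $V$ that covers $V$ and is closed under taking subsets. A \emph{system on $\Delta$} is a family $(\s A_s)_{s\in\Delta}$ of members of $\C$ such that $\s A_s$ has carrier $s$ and $\s A_s\rs t=\s A_t$ for $t\subseteq s$. A \emph{completion} of the system is a member of $\C$ with carrier $V$ that induces every $\s A_s$. We write $\partial V$ for the family of proper subsets of $V$.

\begin{definition}
The class $\C$ is \emph{random} if every system on $\partial V$ with $|V|\ge2$ has a completion. It is \emph{symmetrically random} if the completion can always be chosen invariant under all permutations of $V$ that preserve the system.
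\end{definition}

\begin{definition}
The class $\C$ \emph{admits sums} if there is an operation with the following properties. To any $\s A,\s B\in\C$, each equipped with an arbitrary linear order, it assigns a structure $\s A\oplus\s B\in\C$ on $A\sqcup B$ that induces $\s A$ and $\s B$. If $f\colon\s A\to\s A'$ and $g\colon\s B\to\s B'$ are increasing embeddings, then $f\sqcup g$ embeds $\s A\oplus\s B$ into $\s A'\oplus\s B'$.
\end{definition}

In most examples the auxiliary orders play no role. For free amalgamation classes and partial orders one takes the disjoint union, and for linear orders the ordinal sum.

We order $\s A\oplus\s B$ by putting $A$ before $B$. Given a linearly ordered family $(\s X_i)_{i\in I}$ of linearly ordered $\C$-structures, we define $\bigoplus_i\s X_i$ on their disjoint union as follows. A finite set whose nonempty traces on the summands are $\s F_1,\dots,\s F_r$, in this order, receives the structure $(\cdots(\s F_1\oplus\s F_2)\oplus\cdots)\oplus\s F_r$. These structures agree on intersections by the second property of $\oplus$. Thus we have:

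\begin{observation}\label{sum}
The sum $\bigoplus_i\s X_i$ is a $\C$-structure. The structure it induces on a finite set depends only on the sequence of ordered structures $\s F_1,\dots,\s F_r$. In particular, a sum of substructures is a substructure of the sum.\qed
\end{observation}

\subsection{Repairing structures}

Suppose that $\C$ is random. For each $j\ge2$ and each system on $\partial\{1,\dots,j\}$ fix a completion, called the \emph{default}. Fix also a default one-point structure. Transport the defaults to all finite linearly ordered sets by increasing bijections.

Let $\s X$ be any linearly ordered $\Sigma$-structure. We define $\s A_s\in\C$ for finite $s\subseteq X$ by induction on $|s|$, starting from the empty structure. Let $\s A'_s$ consist of the tuples of the structures $\s A_t$ with $t\subsetneq s$, together with those tuples of $\s X$ whose set of entries is exactly $s$. If $\s A'_s\in\C$, put $\s A_s=\s A'_s$. Otherwise let $\s A_s$ be the default completion of $(\s A_t)_{t\subsetneq s}$. The structures $\s A_s$ agree on intersections and so define a $\C$-structure $\rep(\s X)$ on $X$.

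\begin{observation}\label{repair}
Let $\C$ be random.
\begin{enumerate}
\item If $\s X\rs Y$ is a $\C$-structure, then $\rep(\s X)\rs Y=\s X\rs Y$.
\item The relations of $\rep(\s X)$ are defined by fixed quantifier-free formulas in the relations of $\s X$ and the order.
\item The class $\C$ admits sums.
\end{enumerate}
\end{observation}
\begin{proof}
The first claim follows by induction on $|s|$ for $s\subseteq Y$. The structure $\s A_s$ depends only on the ordered structure $\s X\rs s$, and only the sets with $|s|\le k$ matter. This proves the second claim. For the third, let $\s A\oplus\s B$ be the repair of the disjoint union of $\s A$ and $\s B$, with $A$ placed before $B$.
\end{proof}

If $\C$ is symmetrically random, we choose the defaults invariantly under all isomorphisms of systems. Then $\rep(\s X)$ does not depend on the order.

\section{Borel homogeneity and universality}

This section states the main results and develops the tools for their proofs.

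\subsection{The main results}

\begin{theorem}\label{main}
Let $\C$ admit sums. Then the following are equivalent:
\begin{enumerate}
\item $\C$ is random;
\item $\C$ has a limit at every level $1\le\xi<\omega_1$;
\item $\C$ has a limit at some level $2\le\xi<\omega_1$.
\end{enumerate}
The limit at each level is unique up to topological isomorphism. If $\C$ contains two different structures with the same carrier, then limits at different levels are not topologically isomorphic.
\end{theorem}

We give $\omega^\omega$ the metric $\delta(x,y)=2^{-\min\{i\,:\,x_i\ne y_i\}}$. By an \emph{ultrametric structure} we mean a structure on a complete separable ultrametric space whose nonzero distances have the form $2^{-i}$, $i<\omega$. Such a space is isometric to a closed subset of $\omega^\omega$. The letter $\Gamma$ always denotes one of the classes $\Sig^0_\xi,\Pii^0_\xi$ $(2\le\xi<\omega_1)$ or $\Sig^1_n,\Pii^1_n$ $(n\ge1)$.

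An ultrametric $\C$-structure is \emph{isometrically $\Gamma$-universal} if every ultrametric $\C$-structure with relations in $\Gamma$ embeds isometrically into it. It is \emph{isometrically homogeneous} if every isometric isomorphism between compact substructures extends to an isometric automorphism.

\begin{theorem}\label{ultra}
\begin{enumerate}
\item For every $\Gamma$ there is an isometrically $\Gamma$-universal and isometrically homogeneous graph on $\omega^\omega$ with edge relation in $\Gamma$.
\item If $\C$ is symmetrically random and $2\le\xi<\omega_1$, then there is an isometrically $\Sig^0_\xi$-universal and isometrically homogeneous $\C$-structure on $\omega^\omega$ with relations in $\Bo_\xi$.
\item If $\C$ admits sums and there is an isometrically $\Sig^0_3$-universal and isometrically homogeneous $\C$-structure with Borel relations, then $\C$ is random.
\end{enumerate}
\end{theorem}

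Under free amalgamation, neither homogeneity nor continuity is needed to force randomness.

\begin{theorem}\label{free}
For a free amalgamation class $\C$ the following are equivalent:
\begin{enumerate}
\item $\C$ is random;
\item for each $1\le\xi<\omega_1$, some Borel $\C$-structure embeds all $\C$-structures with relations in $\Bo_\xi$ on zero-dimensional Polish spaces;
\item some Borel $\C$-structure embeds, by Borel maps, all $\C$-structures with closed relations on zero-dimensional Polish spaces.
\end{enumerate}
\end{theorem}

\subsection{Generic colourings of the Baire tree}

Theorem~\ref{ultra} rests on coding relations so that any finite number of digits is irrelevant.

\begin{observation}\label{tail}
There is a set $D\subseteq\omega^\omega$ in $\Gamma$, invariant under changing finitely many coordinates, such that every $\Gamma$ subset of $(\omega^\omega)^r$ is the preimage of $D$ under a $1$-Lipschitz map.
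\end{observation}
\begin{proof}
With the maximum metric, $(\omega^\omega)^r$ is isometric to $\omega^\omega$, so let $r=1$. By taking complements we may assume that $\Gamma$ is $\Sig^0_\xi$ or $\Sig^1_n$. Let $D_0\subseteq\omega^\omega\times\omega^\omega$ be a universal $\Gamma$ set, and code pairs of finite sequences by natural numbers. Put $z\in D$ if there is $(p,x)\in D_0$ such that $z_l$ codes $(p\rs(l+1),x\rs(l+1))$ for all large $l$. Then $D$ is a countable union of continuous preimages of $D_0$ inside closed sets, so $D\in\Gamma$. The section of $D_0$ at $p$ is the preimage of $D$ under the map that sends $x$ to the sequence of these codes.
\end{proof}

\begin{proposition}\label{raw}
There is a $\Sigma$-structure $\s X_\Gamma$ on $\omega^\omega$, with relations in $\Gamma$, such that:
\begin{enumerate}
\item every ultrametric $\Sigma$-structure with relations in $\Gamma$ embeds isometrically into $\s X_\Gamma$;
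\item every distance-preserving map $f\colon K\to\omega^\omega$, with $K\subseteq\omega^\omega$ compact, extends to a bijective isometry $h$ such that $R(\bar x)\Leftrightarrow R(h\bar x)$ for every $R\in\Sigma$ and every tuple $\bar x$ that has an entry outside $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $l<\omega$ and $R\in\Sigma$ of arity $r$, choose colourings $c^R_l\colon(\omega^{l+1})^r\to\omega$ with the following property.
\begin{itemize}
\item[$(*)$] Let $F\subseteq\omega^{l+1}$ be finite and $a\in\omega^l$. Any assignment of colours, for all $R$ at once, to the tuples from $F\cup\{\bullet\}$ that contain $\bullet$ is realized by taking for $\bullet$ some child of $a$ outside $F$.
\end{itemize}
There are countably many requirements, and each can be met with a new node. Let $R(\bar x)$ hold if $(c^R_l(\bar x\rs(l+1)))_{l<\omega}\in D$, where $D$ is as in Observation~\ref{tail}.

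For (1) we may assume that the given structure has carrier $\omega^\omega$. Each of its relations is the preimage of $D$ under a $1$-Lipschitz map, whose $l$-th digit is a colouring $d_l^R$ of tuples from $\omega^{l+1}$. Using $(*)$, embed the tree $\omega^{<\omega}$ into itself, level by level and node by node, so that $d_l^R$ is carried to $c_l^R$. The induced map on branches is the required embedding.

For (2) let $K_l=\{x\rs l:x\in K\}$. This set is finite, and $f$ induces an injection $f_l\colon K_l\to\omega^l$. Suppose that we have a permutation $h_l\supseteq f_l$ of $\omega^l$. Start with $f_{l+1}$ and go back and forth on $\omega^{l+1}$. By $(*)$, each new node can be matched with a node whose parent is the one prescribed by $h_l$, in such a way that all colours of tuples containing the new node are preserved. We obtain a permutation $h_{l+1}$ that preserves the colours of all tuples having an entry outside $K_{l+1}$.

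Let $h$ be the isometry induced by the $h_l$. If $\bar x$ has an entry outside the closed set $K$, then $\bar x\rs(l+1)$ has an entry outside $K_{l+1}$ for all large $l$. So the colour sequences of $\bar x$ and $h\bar x$ differ in finitely many places, and either both or neither belong to $D$.
\end{proof}

\subsection{Realizing coloured graphs}

Let $(\s A_s)_{s\in\Delta}$ be a system. A \emph{$\Delta$-graph} is a graph $G$ with a colouring $\chi\colon G\to V$ that maps every finite clique injectively onto a member of $\Delta$. A \emph{realization} of $G$ is a $\C$-structure on its vertex set in which every clique $c$ is mapped by $\chi$ isomorphically onto $\s A_{\chi[c]}$. No condition is placed on sets that are not cliques.

We use the Ne\v set\v ril--R\"odl theorem~\cite{NR} (see also~\cite{HK}) in the following form. Let $D,H$ be members of a free amalgamation class, equipped with linear orders, and let $r<\omega$. Then the class has a linearly ordered member $H'$ such that every $r$-colouring of the copies of $D$ in $H'$ is constant on the copies inside some copy of $H$.

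\begin{lemma}\label{pattern}
Suppose that every finite $\Delta$-graph has a realization. Then there are quantifier-free formulas in the edge relation, the colours and the order that define a realization of every linearly ordered $\Delta$-graph.
\end{lemma}
\begin{proof}
A \emph{rule} assigns a $\Sigma$-structure to each isomorphism type of ordered $\Delta$-graphs with at most $k$ vertices. There are finitely many rules. A structure on an ordered $\Delta$-graph \emph{follows} a rule if it induces the assigned structure on every set of at most $k$ vertices. For a given rule there is at most one such structure.

Finite $\Delta$-graphs form a free amalgamation class, because a clique in a free amalgam lies in one of the factors. Let $H$ be a finite ordered $\Delta$-graph. Apply the Ne\v set\v ril--R\"odl theorem successively to all types $D$ with at most $k$ vertices, and take a realization of the resulting graph $H'$. Colour each copy of $D$ by the structure it carries. A copy of $H$ that is monochromatic for every $D$ gives a realization of $H$ that follows a rule.

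If every rule failed for some finite $H$, then every rule would fail for the disjoint union of these graphs. So one rule works for all finite ordered $\Delta$-graphs, and hence for all ordered $\Delta$-graphs. This rule is expressed by quantifier-free formulas.
\end{proof}

\subsection{Choices hidden by Borel rank}

A \emph{test pair} is a pair $(W^0,W^1)$ of disjoint nonempty closed subsets of $2^\omega\times\N$ such that the projection to $2^\omega$ is injective on $W^0\cup W^1$. One should think of $(t,w)\in W^\eps$ as saying that $t$ makes the choice $\eps$ and that $w$ is the unique witness for this.

We need the following result of M\'atrai~\cite{Mat}, in the form given in~\cite[Lemma~2.2]{LZ}. For $1\le\gamma<\omega_1$ there are a finer zero-dimensional Polish topology $\tau$ on $\N$ and a nonempty $\tau$-closed, $\tau$-nowhere dense set $P$ such that every set that is $\Sig^0_\gamma$ in the usual topology and nonmeager in $(P,\tau)$ is nonmeager in $(\N,\tau)$.

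\begin{observation}\label{test}
For each $1\le\gamma<\omega_1$ there is a test pair with the following property. If $D\subseteq2^\omega$ is $\Sig^0_\gamma$ and $D\times\N$ is comeager in $W^0$, then $D\times\N$ is nonmeager in $W^1$.
\end{observation}
\begin{proof}
Take closed embeddings $\varphi_0\colon(P,\tau)\to\N$ and $\varphi_1\colon(\N\setminus P,\tau)\to\N$, and let $W^\eps$ be the graph of $\varphi_\eps$. The map $\varphi_\eps^{-1}$ is continuous from a closed subset of $\N$ to $2^\omega$. Hence $W^\eps$ is closed in $2^\omega\times\N$ and is homeomorphic to the domain of $\varphi_\eps$. Now use the property of $P$ and the fact that $P$ is $\tau$-meager.
\end{proof}

Given test pairs $(W_i^0,W_i^1)_{i<m}$ and $\eps\in2^m$, we regard $W^\eps=\prod_{i<m}W_i^{\eps_i}$ as a subset of $(2^\omega)^m\times\N^m$. For $w^0,w^1\in\N^m$ we write $w^\eps=(w_i^{\eps_i})_{i<m}$.

\begin{lemma}\label{hidden}
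Let $Y$ be Polish, let $m\ge1$, and let $R_\eps\subseteq Y\times(2^\omega)^m\times\N^m$ be Borel for $\eps\in2^m$. Suppose that for every choice of $m$ test pairs there is $y\in Y$ such that $R_\eps(y,\cdot,\cdot)$ is comeager in $W^\eps$ for all $\eps$. Then there are $y,t,w^0,w^1$ such that $R_\eps(y,t,w^\eps)$ holds for all $\eps$.
\end{lemma}
\begin{proof}
Call such a quadruple a \emph{solution}. Assuming that there is none, we find by induction on $m$ test pairs for which no $y$ satisfies the hypothesis.

Let $m=1$. The projections of $R_0$ and $R_1$ to $Y\times2^\omega$ are disjoint analytic sets. By Lusin's separation theorem, some Borel set $D$ contains the first and misses the second. Choose $\gamma$ with $D\in\Sig^0_\gamma$, and take the test pair from Observation~\ref{test}. If $R_0(y,\cdot,\cdot)$ is comeager in $W^0$, then $D_y\times\N$ is nonmeager in $W^1$. So $R_1(y,\cdot,\cdot)$ is not comeager in $W^1$.

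For the step from $m$ to $m+1$, write the relations as $R_{\eps j}(y,t,s,w,v)$, where $\eps\in2^m$, $j\in2$, and $(s,v)\in2^\omega\times\N$ is the last pair of coordinates. Take $y'=(y,s,v^0,v^1)$ as a new parameter and put
\[
R'_\eps(y',t,w)\iff R_{\eps0}(y,t,s,w,v^0)\ \text{ and }\ R_{\eps1}(y,t,s,w,v^1).
\]
A solution for $R'$ would be a solution for $R$. By induction there are $m$ test pairs such that for no $y'$ is every $R'_\eps(y',\cdot,\cdot)$ comeager in $W^\eps$. For $j\in2$ define
\[
Q_j(y,s,v)\iff\text{for all $\eps\in2^m$, the set $R_{\eps j}(y,\cdot,s,\cdot,v)$ is comeager in $W^\eps$}.
\]
These relations are Borel by the Montgomery--Novikov theorem~\cite[16.1]{Kec}. They have no solution, since the intersection of two comeager sets is comeager. The case $m=1$ gives a last test pair $(W_m^0,W_m^1)$ such that for no $y$ is $Q_j(y,\cdot,\cdot)$ comeager in $W_m^j$ for both $j$. By the Kuratowski--Ulam theorem, these $m+1$ test pairs are as required.
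\end{proof}

\subsection{Cliques from ill-founded trees}\label{sec:trees}

Fix a set $V$ with $n\ge3$ elements. For each nonempty tree $S\subseteq\omega^{<\omega}$ we construct countable $V$-coloured graphs $G_l^S$ and colour-preserving homomorphisms $p\colon G^S_{l+1}\to G^S_l$. Every $n$-clique $q$ of $G_l^S$ will carry a label $\lambda(q)\in S\cap\omega^l$.

The graph $G_0^S$ is the complete graph on $V$, coloured by the identity and labelled by the empty sequence. The graph $G_{l+1}^S$ is built in $\omega$ stages from the empty graph. At each stage we add all new triples $x=(a,b,j)$ such that:
\begin{itemize}
\item $a\in G_l^S$, $j<\omega$, and $b$ is a possibly empty clique among the vertices of earlier stages;
\item $a\notin p[b]$, and $q=p[b]\cup\{a\}$ is a clique of $G_l^S$;
\item if $|q|=n$, then $\lambda(q)^\frown j\in S$.
\end{itemize}
We put $p(x)=a$, give $x$ the colour of $a$, and join $x$ to the members of $b$. Adjacent vertices have different colours and come from different stages. Therefore every $n$-clique has the form $b\cup\{x\}$, where $x=(a,b,j)$ is its latest vertex. We label it by $\lambda(q)^\frown j$. Adding vertices one at a time gives the following lifting property.
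\begin{itemize}
\item[(L)] Let $q$ and $b$ be cliques of $G_l^S$ and $G^S_{l+1}$ with $p[b]\subsetneq q$. If $|q|<n$, then $b$ extends in infinitely many ways to a clique $c$ with $p[c]=q$. If $|q|=n$, then there is such a $c$ whose label is any prescribed immediate successor of $\lambda(q)$ in $S$.
\end{itemize}

Let $X^S=\varprojlim G_l^S$, two points being adjacent if they are adjacent at all levels. This is a closed graph on a zero-dimensional Polish space, with clopen colour classes. An $n$-clique of $X^S$ determines a branch of $S$. Hence \emph{if $S$ is well-founded, then $X^S$ is a $\partial V$-graph.}

For $i\in V$ let $F_i^S\subseteq(X^S)^{V\setminus\{i\}}$ be the closed set of cliques with colour set $V\setminus\{i\}$, each indexed by its colours.

\begin{lemma}\label{overspill}
Let $U$ be a standard Borel space, and let $R_i\subseteq U^{V\setminus\{i\}}$ be Borel for $i\in V$. Suppose that for every well-founded $S$ there is a Borel map $f\colon X^S\to U$ such that $f\circ c\in R_i$ for all $i\in V$ and $c\in F_i^S$. Then some $u\in U^V$ satisfies $u\rs(V\setminus\{i\})\in R_i$ for all $i$.
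\end{lemma}
\begin{proof}
We may assume that $U$ is a Borel subset of $2^\omega$. Let $G_l^*$ and $X^*$ be the objects associated with the full tree $\omega^{<\omega}$. Then $G_l^S$ is an induced subgraph of $G_l^*$, and whether a given vertex belongs to it depends on finitely many nodes being in $S$. In particular $X^S$ is closed in $X^*$.

By (L), the space $F_i^S$ is the set of branches of a tree in which every node has infinitely many immediate successors. List these successors according to a fixed enumeration of the cliques of the graphs $G_l^*$. This gives homeomorphisms $\varphi_i^S\colon\omega^\omega\to F_i^S$ such that $(S,z)\mapsto\varphi_i^S(z)$ is Borel.

Let $(O_y)_{y\in2^\omega}$ be a universal open set for $X^*\times\omega$. Define $f_y\colon X^*\to2^\omega$ by $f_y(x)(r)=1\Leftrightarrow(x,r)\in O_y$. By the Montgomery--Novikov theorem, the set
\[
P=\{(S,y):\text{for every $i$, we have $f_y\circ\varphi_i^S(z)\in R_i$ for comeager many $z$}\}
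\]
is Borel.

Let $S$ be well-founded and let $f$ be as in the hypothesis. By the Baire property, $f$ agrees with some $f_y$ on a comeager subset of $X^S$. Each coordinate projection $F_i^S\to X^S$ is open by (L), and continuous open maps pull comeager sets back to comeager sets. So $(S,y)\in P$. Thus the projection of $P$ is an analytic set containing all well-founded trees. The set of well-founded trees is not analytic~\cite[27.1]{Kec}, so $(S,y)\in P$ for some ill-founded $S$ and some $y$.

For this $S$, the space $Q\subseteq(X^S)^V$ of $n$-cliques is closed, and it is nonempty by (L). We claim that each restriction map $Q\to F_i^S$ is open. Indeed, suppose that the set of members of $Q$ above an $n$-clique $q$ of $G_l^S$ is nonempty. Then $\lambda(q)$ lies on a branch of $S$. Following this branch and applying (L) at each level, we can extend every member of $F_i^S$ above the corresponding face of $q$ to a member of $Q$ above $q$. This proves the claim.

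Consequently, comeager many $q\in Q$ satisfy $(f_y\circ q)\rs(V\setminus\{i\})\in R_i$ for all $i$. Take $u=f_y\circ q$ for one of them.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{main}}

Uniqueness is part of Observation~\ref{ext}, and (2)$\Rightarrow$(3) is trivial.

\begin{proof}[Proof of existence]
Let $\C$ be random and fix $\xi$. By Observation~\ref{repair}, the repair of a zero-dimensional compact metrizable $\Sigma$-structure with relations in $\Bo_\xi$ belongs to $\pi_\xi\C$.

The class $\pi_\xi\C$ has the amalgamation property. Indeed, given $\s K\le\s L_1,\s L_2$, glue $L_1$ and $L_2$ along $K$, take the unions of the relations, and repair. The repair changes neither $\s L_1$ nor $\s L_2$.

Say that a structure has \emph{complexity at most $m$} if each of its relations is a union of $m$ differences of $\Sig^0_\xi$ sets. Every member of $\pi_\xi\C$ has finite complexity. We claim that for every nonempty $\s K\in\pi_\xi\C$ and every $m$ there is an extension of $\s K$ in $\pi_\xi\C$ into which all extensions in $\pi_\xi\C$ of complexity at most $m$ embed over $K$.

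Put $Y=K\times2^\omega$ and identify $K$ with $K\times\{\bar0\}$. Universal $\Sig^0_\xi$ sets give a list $(\s Y_p)_{p\in2^\omega}$ of all $\Sigma$-structures on $Y$ of complexity at most $m$, such that the relations are in $\Bo_\xi$ jointly with the parameter $p$. For $y\ne\bar0$ let $\nu(y)$ be the position of the first $1$ in $y$. Define $q_p\colon Y\to Y\times2^\omega$ by
\[
q_p(x,y)=(x,y,0^{\nu(y)}{}^\frown p)\quad\text{for }y\ne\bar0,\qquad q_p(x,\bar0)=(x,\bar0,\bar0).
\]
This map is jointly continuous in $p,x,y$, so $M=\bigcup_pq_p[Y]$ is compact. The sets $q_p[Y]$ meet pairwise in a copy of $K$, and on $M\setminus K$ the parameter $p$ is a continuous function of the point. Give $K$ its own relations. Let a tuple that is not contained in $K$ satisfy $R$ if, for some $p$, it is the $q_p$-image of a tuple satisfying $R$ in $\s Y_p$. This defines a structure $\s M$ with relations in $\Bo_\xi$.

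Now let $\s L\ge\s K$ in $\pi_\xi\C$ have complexity at most $m$. Combining a retraction $L\to K$ with an embedding of $L/K$ into $2^\omega$ that sends the class of $K$ to $\bar0$, we embed the space $L$ into $Y$ over $K$. Then $\s L$ is a substructure of some $\s Y_p$. So $q_p$ embeds $\s L$ over $K$ into $\s M$, and hence into $\rep(\s M)$. The claim follows.

Starting from a one-point structure, use the claim and amalgamation to build a chain $(\s K_n)$ such that, for all $i\le n$, every extension of $\s K_i$ of complexity at most $n$ embeds into $\s K_{n+1}$ over $K_i$. Let $\s U$ be its union. Suppose that $\s K\le\s L$ and that $\s K$ is embedded into $\s U$. Its image lies in some $K_i$. Amalgamate $\s L$ with $\s K_i$ over $\s K$. The amalgam has finite complexity, so it embeds into $\s U$ over $K_i$. By Observation~\ref{ext}, $\s U$ is a limit at level $\xi$.
\end{proof}

\begin{proof}[Proof that the levels are distinct]
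Suppose that $\C$ has limits at levels $\eta<\xi$. Then $\xi\ge2$, so $\C$ is random by the implication (3)$\Rightarrow$(1) proved below. Let $\s A\ne\s B$ in $\C$ have the same carrier $s$, and take $S\subseteq2^\omega$ in $\Sig^0_\xi\setminus\Bo_\eta$. On $2^\omega\times s$, let the fibre over $t$ carry $\s A$ if $t\in S$ and $\s B$ otherwise, with no further tuples. Repairing gives a member of $\pi_\xi\C$ with the same fibres. Either $S$ or its complement is a continuous preimage of one of its relations. So this structure embeds into the limit at level $\xi$ but not into the limit at level $\eta$.
\end{proof}

For (3)$\Rightarrow$(1) we isolate the property of a Borel $\C$-structure $\s U$ that is actually used.
\begin{itemize}
\item[(E)] Every $\s Z\in\pi_2\C$ has an embedding $e\colon\s Z\to\s U$ such that, whenever $\s K$ is a closed substructure of $\s Z$ and a clopen substructure of some $\s L\in\pi_2\C$, the map $e\rs K$ extends to an embedding of $\s L$.
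\end{itemize}
A limit at a level $\xi\ge2$ satisfies (E) by Observation~\ref{ext}, also with the coarser topology that makes it a Borel structure. So it suffices to prove the following.

\begin{proposition}\label{nec}
If $\C$ admits sums and some Borel $\C$-structure satisfies \textup{(E)}, then $\C$ is random.
\end{proposition}

In the next three lemmas we assume the hypotheses of this proposition. We fix $\s U$ satisfying (E) and a Polish space $\widetilde U$ in which it is Borel. For $\s A\in\C$, the embeddings $\s A\to\s U$ form a Borel subset of $\widetilde U^A$.

\begin{lemma}\label{dup}
For $\s A\in\C$, $a\in A$ and $N<\omega$, the structure $\s B=\s A\rs(A\setminus\{a\})$ has an embedding into a member of $\C$ that extends to $\s A$ in at least $N$ ways.
\end{lemma}
\begin{proof}
Suppose not. Then $B\ne\emptyset$, because $\C$ admits sums. Order $A$ with $a$ last. Let $\s Z=\bigoplus_{t\in2^\omega}\s B$, a member of $\pi_2\C$ on $2^\omega\times B$, and let $e$ be given by (E). The Borel set
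\[
G=\{(t,x)\in2^\omega\times\widetilde U: e(t,\cdot)\cup\{a\mapsto x\}\text{ embeds $\s A$ into $\s U$}\}
\]
has finite vertical sections. By the Lusin--Novikov theorem it is the union of the graphs of countably many partial Borel functions $g_j$ with Borel domains. There is $\gamma<\omega_1$ such that $\{t:(t,g_j(t))\in H\}\in\Sig^0_\gamma$ for all $j$ and all $G_\delta$ sets $H\subseteq 2^\omega\times\widetilde U$.

Take a Borel set $S\subseteq2^\omega$ that is not $\Sig^0_\gamma$. It is the injective projection of a closed set $W\subseteq2^\omega\times\N$. Let $\overline W$ be the closure of $W$ in $2^\omega\times2^\omega$. We define a sum $\s L$ on $Z\sqcup\overline W$. For $(t,w)\in W$, add the point $(t,w)$ to the $t$-th summand of $\s Z$ in the role of $a$. The points of $\overline W\setminus W$ become further one-point summands, all of the same type and placed after the others.

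By Observation~\ref{sum}, $\s Z\le\s L$. Moreover, the truth of an atomic formula in $\s L$ is determined by the clopen pieces containing the entries, by membership in the $G_\delta$ set $W$, and by order comparisons of coordinates. Hence $\s L\in\pi_2\C$.

Extend $e$ to an embedding $e'$ of $\s L$. The set $H=\{(t,e'(t,w)):(t,w)\in W\}$ is homeomorphic to $W$, so it is $G_\delta$. It is contained in $G$ and projects onto $S$. Therefore $S=\bigcup_j\{t:(t,g_j(t))\in H\}$ is $\Sig^0_\gamma$, a contradiction.
\end{proof}

Apply Lemma~\ref{dup} successively to the points of $\s A$, each time over all other points present. For every $N$ we obtain a member of $\C$ on $A\times N$ in which every transversal is a copy of $\s A$. Thus, for the system of all substructures of $\s A$, every finite coloured graph has a realization. By Lemma~\ref{pattern}, there are quantifier-free formulas in the colours and the order that turn any ordered $A$-coloured set into a $\C$-structure whose transversals are copies of $\s A$. We call this structure a \emph{blow-up} of $\s A$.

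The next lemma is the central step.

\begin{lemma}\label{flag}
Let $\s A\in\C$, let $G$ be a graph on $A$, and let $u\notin A$. Suppose that for each clique $c$ of $G$, including the empty one, we are given $\s B_c\in\C$ on $c\cup\{u\}$. Assume that $\s B_c\rs c=\s A\rs c$ and that $\s B_c\rs(c'\cup\{u\})=\s B_{c'}$ for $c'\subseteq c$. Then some member of $\C$ on $A\cup\{u\}$ induces $\s A$ and all $\s B_c$.
\end{lemma}
\begin{proof}
List the non-edges of $G$ as $\{v_i^0,v_i^1\}$, $i<m$. We may assume $m\ge1$. For $v\in A$ let $I(v)$ be the set of all $i$ with $v\in\{v_i^0,v_i^1\}$, and for $i\in I(v)$ define $\eps(i,v)$ by $v=v_i^{\eps(i,v)}$. For $\eps\in2^m$ put
\[
c(\eps)=\{v\in A:\eps_i=\eps(i,v)\text{ for all }i\in I(v)\}.
\]
Each $c(\eps)$ is a clique, and each clique is contained in some $c(\eps)$.

\emph{The base structure.} Let $T=(2^\omega)^m$, and let $Z$ be the compact space of all triples $(t,v,w)$ with $t\in T$, $v\in A$ and $w\in(2^\omega)^{I(v)}$. Call $v$ the colour of the triple, and call the triple \emph{proper} if $w\in\N^{I(v)}$. Let $Z_t$ be the set of proper points with first coordinate $t$. Fix an order of $A$, order $Z_t$ first by colour and then by $w$, and let $\s Z_t$ be the blow-up of $\s A$ on it.

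Let $\s Z$ be the sum of the $\s Z_t$, $t\in T$, followed by the improper points as one-point summands of a fixed type. By Observation~\ref{sum}, the truth of an atomic formula is determined by colours, properness and order comparisons of coordinates. Properness is a $G_\delta$ condition, so $\s Z\in\pi_2\C$. Fix $e\colon\s Z\to\s U$ as in (E).

Let $Y$ be the Polish space of continuous maps $T\to\widetilde U$. For $f\in Y$, $t\in T$ and $w\in\N^m$, let $R_\eps(f,t,w)$ say that
\[
u\mapsto f(t),\qquad v\mapsto e(t,v,w\rs I(v))\quad(v\in c(\eps))
\]
is an embedding of $\s B_{c(\eps)}$ into $\s U$. These relations are Borel. We verify the hypothesis of Lemma~\ref{hidden}.

\emph{The extension.} Let test pairs $(W_i^0,W_i^1)_{i<m}$ be given. Call $(t,v,w)$ \emph{valid} if $(t_i,w_i)\in W_i^{\eps(i,v)}$ for all $i\in I(v)$. Let $K$ be the closure in $Z$ of the set of valid points. The valid points are relatively closed among the proper points, so all proper points of $K$ are valid. By the definition of a test pair, $K\cap Z_t$ has at most one point of each colour, and it never contains both colours $v_i^0$ and $v_i^1$. Its colours therefore form a clique $c_t$, and it is a copy of $\s A\rs c_t$.

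We define a sum $\s L$ on $K\sqcup T$. Its $t$-th summand is $(K\cap Z_t)\cup\{t\}$, made into a copy of $\s B_{c_t}$, with $t$ in the role of $u$ and placed last. These summands are followed by the improper points of $K$, as in $\s Z$. By Observation~\ref{sum}, $\s L$ and $\s Z$ induce the same structure on $K$. Give the points of $T$ the colour $u$. As the $\s B_c$ agree on intersections, the ordered structure on a subset of the $t$-th summand depends only on the colours in that subset, and not on $c_t$. So atomic formulas in $\s L$ are again determined by colours, properness and order comparisons. Hence $\s L\in\pi_2\C$, whatever the Borel complexity of $t\mapsto c_t$.

By (E), $e\rs K$ extends to an embedding of $\s L$. Let $f\in Y$ be its restriction to $T$. If $(t,w)\in W^\eps$, then $(t,v,w\rs I(v))$ is valid for every $v\in c(\eps)$. So $R_\eps(f,t,w)$ holds on all of $W^\eps$.

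\emph{The conclusion.} Lemma~\ref{hidden} now gives $f,t,w^0,w^1$ with $R_\eps(f,t,w^\eps)$ for all $\eps$. Put
\[
z_v=\bigl(t,v,(w_i^{\eps(i,v)})_{i\in I(v)}\bigr)\qquad(v\in A).
\]
These points form a transversal of $Z_t$, so $v\mapsto e(z_v)$ embeds $\s A$ into $\s U$. For $v\in c(\eps)$ we have $z_v=(t,v,w^\eps\rs I(v))$. Hence the map $u\mapsto f(t)$, $v\mapsto e(z_v)$ embeds every $\s B_c$. It is injective, because every singleton is a clique. The structure that it pulls back from $\s U$ is as required.
\end{proof}

\begin{lemma}\label{real}
For every system on $\Delta$, every finite $\Delta$-graph has a realization.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. Remove a vertex $u$, and let $\s A'$ realize the remaining graph. Let $\s A$ be its restriction to the neighbours of $u$. For each clique $c$ of neighbours, the system prescribes a structure $\s B_c$ on $c\cup\{u\}$. Lemma~\ref{flag} gives $\s B\in\C$ on $A\cup\{u\}$ inducing $\s A$ and all $\s B_c$. By Lemma~\ref{dup}, we can replace $u$ in $\s B$ by more than $|A'|$ duplicates. Amalgamate the result with $\s A'$ over $\s A$. Some duplicate lies outside $A'$, and together with $\s A'$ it gives a realization.
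\end{proof}

\begin{proof}[Proof of Proposition~\ref{nec}]
Let $(\s A_s)$ be a system on $\partial V$. If $|V|=2$, a sum is a completion, so let $|V|\ge3$. Let $S$ be a well-founded tree. Embed $X^S$ as a $G_\delta$ subset of $V\times2^\omega$, preserving colours, and let the remaining points have no neighbours. We obtain a compact $\partial V$-graph whose edge relation is $G_\delta$. By Lemmas~\ref{real} and~\ref{pattern}, it has a realization in $\pi_2\C$. This realization embeds into $\s U$ by (E).

So Lemma~\ref{overspill} applies, with $R_i$ the set of embeddings of $\s A_{V\setminus\{i\}}$ into $\s U$. It gives a map $V\to U$ that embeds every $\s A_s$. This map is injective since $|V|\ge3$, and the structure that it pulls back from $\s U$ is a completion.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{ultra}}

\begin{proof}
(1) Take $\s X_\Gamma$ for one binary symbol $R$, and join distinct $x,y$ if $R(x,y)$ or $R(y,x)$. The edge relation is in $\Gamma$. On a subset where $R$ is already a graph relation nothing changes, so Proposition~\ref{raw}(1) gives universality. Let $f$ be an isometric isomorphism with compact domain $K$, and extend it to $h$ by Proposition~\ref{raw}(2). Adjacency and non-adjacency are preserved for pairs inside $K$ because $h$ extends $f$, and for all other pairs by the choice of $h$.

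(2) Let $\Gamma=\Sig^0_\xi$ and $\s U=\rep(\s X_\Gamma)$, with invariant defaults. By Observation~\ref{repair} and Proposition~\ref{raw}(1), the relations are in $\Bo_\xi$ and $\s U$ is isometrically $\Gamma$-universal. Let $f$ be an isometric isomorphism between compact substructures of $\s U$, with domain $K$, and extend it to $h$ as before. We show by induction on $|s|$ that $h$ maps $\s U\rs s$ isomorphically onto $\s U\rs h[s]$ for every finite $s$. For $s\subseteq K$ this is the assumption on $f$. Otherwise, $h$ preserves the structures on proper subsets of $s$ by induction, and it preserves and reflects the relations of $\s X_\Gamma$ on tuples whose set of entries is $s$. These data determine $\s U\rs s$ in an isomorphism-invariant way.

(3) We verify (E). Note that $\Bo_2\subseteq\Sig^0_3$. Metrize $\s Z\in\pi_2\C$ as a subspace of $2^\omega$, and let $e$ be an isometric embedding. Given $\s K$ and $\s L$ as in (E), keep the metric on $K$, metrize $L\setminus K$ as a subspace of $2^\omega$, and put the two parts at distance $1$. Embed $\s L$ isometrically. By isometric homogeneity, this embedding can be corrected so as to extend $e\rs K$. Now apply Proposition~\ref{nec}.
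\end{proof}

\subsection{Proof of Theorem~\ref{free}}

\begin{proof}
(1)$\Rightarrow$(2): Embed the carrier of a given structure into $2^\omega$, extend its relations to $\Bo_\xi$ sets, and repair. The result embeds into the limit at level $\xi$, which we regard as a Borel structure. The implication (2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1): Let $(\s A_s)$ be a system on $\partial V$. For $|V|=2$ the disjoint union is a completion, so let $|V|\ge3$. For well-founded $S$, put on each clique of $X^S$ the structure prescribed by the system, and add no other tuples. The relations are closed, since the edge relation is closed and the colours are clopen.

Every finite substructure belongs to $\C$, by induction on its size. Indeed, a clique is a copy of some $\s A_s$, and a set with non-adjacent vertices $x,y$ is the free amalgam of the substructures omitting $x$ and omitting $y$. By (3), all these structures have Borel embeddings into a single Borel $\C$-structure. Lemma~\ref{overspill} now yields a completion, as in the proof of Proposition~\ref{nec}.
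\end{proof}

\section{Examples and concluding remarks}

The criterion of Theorem~\ref{main} is easy to check in practice. The following classes of finite structures are random, so each has a strict hierarchy of limits of length $\omega_1$:
\begin{itemize}
\item graphs, oriented graphs and $r$-uniform hypergraphs, which are even symmetrically random;
\item tournaments.
\end{itemize}
The following classes admit sums and are not random, so they have no limit at any level $\xi\ge2$:
\begin{itemize}
\item $K_n$-free graphs for $n\ge3$, and tetrahedron-free $3$-uniform hypergraphs;
\item partial orders, linear orders and equivalence relations;
\item metric spaces with nonzero distances in $\{1,\dots,d\}$, for $d\ge3$.
\end{itemize}
The $K_n$-free graphs and the reflexive partial and linear orders are among the positive examples of~\cite[Section~5]{KPP}. For them, the theory developed there does not continue to higher Borel ranks. Theorem~\ref{free}, applied to triangle-free graphs, gives the last assertion of the theorem in the introduction.

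\begin{example}
For graphs, the existence proof works with any of the classes $\Gamma$ in place of $\Bo_\xi$. Use a single universal $\Gamma$ set, and replace the repair operation by symmetrizing and deleting loops. Thus the zero-dimensional compact $F_\sigma$ graphs have a unique limit, and so do the $G_\delta$ graphs, the analytic graphs, and so on.
\end{example}

\begin{example}
Symmetry cannot be omitted from Theorem~\ref{ultra}(2). Suppose that a Borel tournament on $\omega^\omega$ is isometrically homogeneous and contains isometric copies of all finite ultrametric tournaments. By the Baire property there are disjoint balls $B,B'$ of equal diameter such that $x\to y$ for comeager many $(x,y)\in B\times B'$. Fix such a pair. Universality and homogeneity give $(x',y')\in B\times B'$ with $y'\to x'$. An isometric automorphism sending $(x,y)$ to $(y',x')$ interchanges $B$ and $B'$, which contradicts their choice. So tournaments have limits at all levels, but no ultrametric ones as in Theorem~\ref{ultra}(2).
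\end{example}

\begin{example}
The hypothesis on sums cannot be omitted from Theorem~\ref{main}. Equivalence relations with at most two classes are not random. Let $(U,P)$ be the limit at level $\xi$ of the class of sets with one unary predicate. By uniqueness, some homeomorphism of $U$ interchanges $P$ and its complement. An isomorphism between compact substructures for the partition $\{P,U\setminus P\}$ either preserves or interchanges the two parts. It follows that this partition is a limit at level $\xi$.
\end{example}

For the negative half of the dichotomy it is enough to have sums after naming finitely many points. Indeed, let $\s A$ be a finite substructure of a limit $\s U$ at a level $\xi\ge2$. The finite extensions of $\s A$ form a \Fraisse\ class in the signature obtained by substituting elements of $A$ into the relations. By Observation~\ref{ext}, the structure on $U\setminus A$ satisfies (E) for this class. So if this class admits sums, it is random. For instance, cyclic orders have no limit at any level $\xi\ge2$, because naming a point turns them into linear orders.

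We leave three questions open. What is the exact criterion for classes that do not admit sums? Can a class that admits sums and is not random have a limit at level $1$? Is symmetric randomness necessary for the ultrametric structures of Theorem~\ref{ultra}(2)?

\end{document}
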